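% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\TagsOnRight
\define\A{{\Cal A}}
\define\E{{\Cal E}}
\define\RR{{\Cal R}}
\define\Z{{\Bbb Z}}
\define\Tr{\operatorname{Tr}}
\define\Str{\operatorname{Str}}
\define\Det{\operatorname{Det}}
\define\Cone{\operatorname{Cone}}
\define\St{\operatorname{St}}
\define\im{\operatorname{im}}
\define\id{\operatorname{id}}
\define\lo{\Omega_{\text{low}}}
\define\hi{\Omega_{\text{high}}}

\topmatter
\title WHITNEY FORMS, SPECTRAL GAPS\\ AND $L^2$ TORSION \endtitle
\abstract
We give a short proof that the analytic and the combinatorial $L^2$ torsion of a unitary flat Hilbertian bundle of determinant class over a closed odd-dimensional manifold define the same volume form on the reduced $L^2$ cohomology. Their ratio is the torsion of the mapping cone of the Whitney map. The Laplacian of this cone has a spectral gap which survives refinement of the triangulation. Together with finite propagation speed, the gap gives an exact cutting and pasting formula, and this formula forces the ratio to be 1. The Witten deformation is not used, and the classical Cheeger--M\"uller theorem comes out as a special case.
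\endabstract
\endtopmatter

\document

\heading{\bf \S 0. Introduction}\endheading

The equality of the analytic and the Reidemeister torsion was conjectured in \cite{RS} and proved by Cheeger \cite{C} and M\"uller \cite{Mu}. Burghelea, Friedlander, Kappeler and McDonald \cite{BFKM} extended it to flat bundles of Hilbert modules over a finite von Neumann algebra. Carey, Farber and Mathai \cite{CFM} interpreted both $L^2$ torsions as elements of a determinant line, and deduced from \cite{BFKM} that these elements coincide (\cite{CFM}, Theorem 6.1). The purpose of this paper is to prove that theorem directly.

The proofs known to us in the von Neumann setting, \cite{BFKM}, \cite{BFK} and, for covering spaces, \cite{Z}, use the Witten deformation, as does \cite{BZ}. They need the asymptotics of the small eigenforms and a separate asymptotic analysis of the large spectrum. The shortest proof we know in finite rank, due to Braverman \cite{B}, follows the same route. It quotes the theorem on small eigenvalues from \cite{BZ}, the expansion of determinants of operators elliptic with parameter, and Milnor's comparison of Morse and simplicial torsion. The original proofs use conical degenerations \cite{C}, or a combinatorial parametrix together with the approximation theorem of \cite{DP}, cf. \cite{Mu}. See \cite{Lo} for a survey.

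Our argument needs none of these tools. The logarithm $\RR$ of the ratio of the two torsions is the torsion of one acyclic complex, and it depends neither on the metric nor on the triangulation. Subdivide $N$ times and multiply lengths by $N$. The Laplacian of the complex stays bounded below, so heat times larger than $\sqrt N$ contribute nothing to $\RR$ in the limit. In the remaining time heat cannot cross a collar of length $N$. Hence
$$2\RR(A\cup B)=\RR(A\cup A)+\RR(B\cup B)$$
whenever a manifold is cut into two pieces $A$ and $B$. A few lines of surgery then give $\RR=0$. We never compute an analytic torsion, not even that of a sphere.

Most of the ingredients are old. A mapping cone was used to define the ratio of the torsions by Carey, Mathai and Mishchenko \cite{CMM}, and then in \cite{BFK}; these papers take the cone of a regularized integration map. The use of Whitney forms on fine triangulations to localize the ratio is M\"uller's idea. Both Cheeger and M\"uller perform surgeries on two copies of the manifold, and our calculation with products of spheres is of the kind found in \cite{KKNO}. The gap is obtained from Weil's double complex \cite{We}, with bounds as in \cite{P}. The variation formula is that of \cite{RS}, and the passage from the wave equation to heat estimates follows \cite{CGT}. What appears to be new is that the uniform gap of the Whitney cone yields the displayed formula by an elementary estimate.

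The results taken from outside are the multiplicativity of the Fuglede--Kadison determinant, the standard facts listed in 2.1 and 2.2, the edgewise subdivision of a simplex, and the change of a level set at a nondegenerate critical point. From \cite{CFM} we take only definitions.

Section 1 contains the algebra of finite complexes. In \S 2 we construct the cone and prove the gap estimate, and in \S 3 we show that its torsion $\RR$ is an invariant. The doubling formula is established in \S 4. In \S 5 we prove that $\RR$ vanishes and deduce the equality of the volume forms.

\heading{\bf \S 1. Torsion of finite complexes}\endheading

Here we collect the formal properties of torsion that are needed later. They are well known, cf. \cite{Mi1} and \cite{Lu}, Chapter 3, and we include the short proofs.

\subheading{1.1} Fix a finite von Neumann algebra $\A$ with a finite, normal, faithful trace. Modules are Hilbert $\A$-modules, and operators commute with $\A$. We write $\Tr$, $\dim$ and $\|\cdot\|_1$ for the induced trace, dimension and trace norm. On a graded module, $Q$ denotes multiplication by the degree, and $\Str=\Tr((-1)^Q\,\cdot\,)$.

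Let $f$ be an injective morphism with dense image between modules of finite dimension. Its Fuglede--Kadison determinant is defined by $\log\Det f=\Tr\log|f|\in[-\infty,\infty)$. It is multiplicative \cite{FK}. A block triangular map with invertible diagonal blocks has the same determinant as its diagonal part. For an isomorphism $f$ of graded modules we put
$$[f]=\sum_q(-1)^q\log\Det f_q.$$

\subheading{1.2} A {\it finite complex} is a cochain complex $(C,d)$ of modules of finite total dimension, with bounded differential and finitely many nonzero terms. Its reduced cohomology $HC$ carries the scalar product of the harmonic elements. Let $d_q^+:(\ker d_q)^\perp\to\overline{\im d_q}$ be the restriction of $d_q$. The complex is of {\it determinant class} if all $\Det d_q^+$ are positive, and in this case we set
$$T(C)=\sum_q(-1)^q\log\Det d^+_q=\frac12\sum_q(-1)^{q+1}q\log\Det\Delta_q^+.\tag1$$
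Here $\Delta^+$ is the Laplacian $dd^*+d^*d$ restricted to the complement of its kernel.

We call a complex {\it acyclic} if $\ker d=\im d$, with no closure taken. Equivalently, $\Delta$ has a bounded inverse. An acyclic finite complex is of determinant class and has the contraction $d^*\Delta^{-1}$.

\proclaim{1.3. Lemma} Let $f:C\to C'$ be an isomorphism of finite complexes. If one of them is of determinant class then so is the other, and
$$T(C')=T(C)+[Hf]-[f].$$
\endproclaim
\demo{Proof} The map $f_q$ is triangular for the filtration $\overline{\im d}\subset\ker d\subset C^q$. Its diagonal blocks $f_q'$, $Hf_q$, $f''_q$ are invertible, and $d_q^+f_q''=f'_{q+1}d_q^+$. Take determinants and form the alternating sum. \qed
\enddemo

\subheading{1.4} Let $\iota:Y'\to Y$ be the inclusion of a subcomplex whose quotient $Y''$ is acyclic. Identify $Y''$ with the orthogonal complement of $Y'$. Let $b:Y''\to Y'$ be the off-diagonal part of the differential and let $h$ be a contraction of $Y''$. Then $(y',y'')\mapsto(y'+bhy'',y'')$ is an isomorphism from the direct sum of the complexes $Y'$ and $Y''$ onto $Y$, and it has determinant 1. So $Y$ is of determinant class if and only if $Y'$ is, and then
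$$T(Y)=T(Y')+T(Y'')+[H\iota].\tag2$$
In particular, $T$ is additive for filtrations with acyclic quotients.

For a chain map $f:C\to C'$, the complex $\Cone(f)=C'\oplus C[1]$ has the differential $(y,x)\mapsto(dy+fx,-dx)$, where $C[1]^q=C^{q+1}$. It is acyclic exactly when $f$ is a homotopy equivalence. In that case we put $T(f)=T(\Cone(f))$. Clearly $T(-f)=T(f)$. Filtering $C$ by degree shows that $T(f)=0$ for a unitary isomorphism $f$.

\proclaim{1.5. Lemma} Let $f:C\to C'$ and $f':C'\to C''$ be homotopy equivalences of finite complexes.
\roster
\item"(a)" $T(f)$ depends only on the homotopy class of $f$.
\item"(b)" $T(f'f)=T(f')+T(f)$.
\item"(c)" If one of $C$, $C'$ is of determinant class then so is the other, and $T(f)=T(C')-T(C)-[Hf]$.
\endroster
\endproclaim
\demo{Proof} (a) The map $(y,x)\mapsto(y+hx,x)$ is an isomorphism of determinant 1 from $\Cone(f)$ to $\Cone(f-dh-hd)$.

(b) Consider the map $C\oplus C'\to C'\oplus C''$, $(x,y)\mapsto(fx+y,f'y)$. Its cone contains $\Cone(f)$, with quotient $\Cone(f')$. The substitution $y\mapsto y-fx$, of determinant 1, turns this map into $(x,y)\mapsto(y,f'y-f'fx)$. The cone of the latter contains $\Cone(-f'f)$, with quotient $\Cone(\id)$. Now use (2).

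(c) Let $Y$ be the cone of $C\to C\oplus C'$, $x\mapsto(x,-fx)$. The inclusions $\iota:C\to Y$ and $\iota':C'\to Y$ have quotients $\Cone(-f)$ and $\Cone(\id)$, and $\iota$ is homotopic to $\iota'f$. Apply (2) to both inclusions and subtract. \qed
\enddemo

\subheading{1.6} From now on, a {\it bundle} is a flat bundle $\E$ of Hilbert modules with a parallel Hermitian metric, whose fiber is a fixed finitely generated module $M$. Over a finite simplicial complex $K$ it defines a finite complex $(C(K),\delta)$. A cochain assigns a flat section of $\E$ to each oriented simplex, and distinct simplices are orthogonal.

\proclaim{1.7. Lemma} If $K'$ is a subdivision of $K$, then the subdivision map $C(K')\to C(K)$ is a homotopy equivalence with $T=0$.
\endproclaim
\demo{Proof} Filter its cone by the skeleta of $K$. The quotients are orthogonal sums of complexes $M\otimes L_\sigma$, where $L_\sigma$ is the cone of the integral subdivision map of the pair $(\sigma,\partial\sigma)$. This is an acyclic complex of free abelian groups, so an integral change of basis makes it a sum of identity maps $\Z\to\Z$. Such a change has determinant $|\pm1|^{\dim M}=1$. Apply 1.3 and (2). \qed
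\enddemo

The same argument applies to chains and to unimodular bundles. Together with 1.5(c) it gives the combinatorial invariance of \cite{CFM}, Theorem 4.6.

\heading{\bf \S 2. The cone of the Whitney map}\endheading

In this section we join the de Rham complex and the simplicial complex into a single acyclic complex. We show that its Laplacian has a lower bound which depends only on the local shape of the triangulation.

\subheading{2.1. Facts from analysis} Let $(X,g)$ be a closed Riemannian manifold of odd dimension $n$, not necessarily connected or orientable, with a bundle $\E$. Let $\Omega$ be the module of $\E$-valued $L^2$ forms, and put $D=d+d^*$, $\Delta=D^2$. Locally $D$ is the scalar operator tensored with $\id_M$. Consequently the following facts hold just as for scalar forms, cf. \cite{G}, \cite{CGT} and \cite{BFKM}, \S 2.
\roster
\item"(A1)" $D$ is self-adjoint, and the domain of $D^k$ is the $k$-th Sobolev space.
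\item"(A2)" If $\omega$ is supported in a set $S$, then $e^{itD}\omega$ is supported within distance $|t|$ of $S$. It depends on $g$ and $\E$ only through their restrictions to any larger neighborhood.
\item"(A3)" For a smooth endomorphism $a$ of $\Lambda T^*X$, the operator $ae^{-s\Delta}$ is of trace class, and $\Tr(ae^{-s\Delta})\sim\dim M\sum_{j\ge0}s^{j-n/2}\int_X e_j$ as $s\to0$. The densities $e_j$ depend locally on $a$ and $g$, and the expansion is uniform in compact smooth families.
\item"(A4)" On an open Euclidean simplex, every closed $L^2$ form of positive degree is the differential of an $L^2$ form. The primitive is given by a bounded linear operator \cite{IL}, so the same holds for $M$-valued forms.
\endroster
Since $n$ is odd, the expansion in (A3) has no constant term.

\subheading{2.2. Facts about triangulations} A {\it smooth triangulation} is a homeomorphism $|K|\to X$ which embeds each closed simplex smoothly. We write $U_\sigma$ for the open star and $\St\sigma$ for the closed star of a simplex $\sigma$. The following results are due to Whitehead \cite{Wh}; see also \cite{Mun}, \S\S 8--10.
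\roster
\item"(T1)" Every compact manifold has a smooth triangulation, and a smooth triangulation of its boundary can be extended to the interior.
\item"(T2)" If $X$ is closed, $\St\sigma$ is a PL ball with interior $U_\sigma$.
\item"(T3)" Two smooth triangulations of a closed manifold, after subdivision and arbitrarily small perturbation of the maps to $X$, differ by a simplicial isomorphism.
\endroster

\subheading{2.3. The Whitney map} Choose a smooth triangulation $K$ of $X$ and write $C=C(K)$. Choose a smooth partition of unity $\psi=(\psi_v)$, indexed by the vertices, with $\psi_v$ compactly supported in $U_v$. For $x\in C^q$ put
$$Wx=q!\sum_{\sigma=[v_0,\dots,v_q]}x_\sigma\sum_{i=0}^q(-1)^i\psi_{v_i}\,d\psi_{v_0}\wedge\dots\wedge\widehat{d\psi_{v_i}}\wedge\dots\wedge d\psi_{v_q}.$$
Each simplex is counted once, and $x_\sigma$ is extended as a flat section over $U_\sigma$, which contains the support of its term. Let $I$ denote integration of smooth forms over simplices. Then
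$$dW=W\delta,\qquad Id=\delta I,\qquad IW=1.\tag3$$
The first identity follows from $\sum\psi_v=1$, and the second is Stokes' theorem. For the third, note that $Wx$ is the pullback of Whitney's elementary form by the map $X\to|K|$ with barycentric coordinates $\psi_v$. This map sends every closed simplex into itself, so it has degree one on every simplex.

Our main object is the complex
$$Z=\Cone(W)=\Omega\oplus C[1].$$
Its operator $D_Z=d_Z+d_Z^*$ and its Laplacian $\Delta_Z=D_Z^2$ are given by
$$D_Z=D_0+V,\qquad D_0=D\oplus0,\qquad V(\omega,x)=(Wx,\ W^*\omega-\delta x-\delta^*x).\tag4$$
We regard a cochain on $\sigma$ as located at the barycenter of $\sigma$. In this way elements of $Z$ have supports in $X$.

\subheading{2.4. Definition} The triple $(g,K,\psi)$ is {\it $L$-regular} if
\roster
\item"(i)" each vertex lies in at most $L$ simplices;
\item"(ii)" for each $n$-simplex, the differential of its parametrization by the standard simplex, and the inverse of this differential, have norm at most $L$;
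\item"(iii)" $|d\psi_v|\le L$ for all $v$.
\endroster
Every triple is $L$-regular for some $L$.

\proclaim{2.5. Proposition} There are positive constants $c,\kappa,r$, depending only on $n$ and $L$, such that for every $L$-regular triple:
\roster
\item"(a)" $\|V\|\le\kappa$, $\|V\|_1\le2\kappa\dim C$, and $V$ enlarges supports by at most $r$;
\item"(b)" $\Delta_Z\ge c$.
\endroster
\endproclaim
\demo{Proof} In this proof ``uniformly'' means with bounds depending only on $n$ and $L$. The stars have uniformly bounded diameter, volume and overlap, and the image of $V$ lies in $WC\oplus C[1]$. This gives (a).

For an open set $U$, let $\Omega(U)$ consist of the $L^2$ forms on $U$ whose distributional differential is in $L^2$, with the graph norm. Call a complex {\it uniformly exact} if every cocycle has a primitive whose norm is uniformly bounded in terms of its own. It is enough to show that $\Omega(X)\oplus C[1]$ is uniformly exact. Indeed, then $\im d_Z=\ker d_Z$ and $d_Z$ is uniformly bounded below on $(\ker d_Z)^\perp$, which is (b).

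The restriction of $Wx$ to $U_\sigma$ depends only on the restriction of $x$ to $\St\sigma$. So we can form
$$Z(\sigma)=\Cone\bigl(W:C(\St\sigma)\to\Omega(U_\sigma)\bigr).$$
The bundle is trivial over $\St\sigma$, and only finitely many combinatorial types of stars occur. Hence the augmented complex $0\to M\to C(\St\sigma)$ is uniformly exact. By (T2) and (ii), $U_\sigma$ is uniformly bi-Lipschitz equivalent to an open simplex. Bi-Lipschitz maps act boundedly on $L^2$ forms and commute with $d$, so $0\to M\to\Omega(U_\sigma)$ is uniformly exact by (A4). Since $W$ is the identity on the constants $M$, the complex $Z(\sigma)$ is uniformly exact.

Let $Z_p$ be the orthogonal sum of the $Z(\sigma)$ over all $p$-simplices. The \v Cech differential $\partial$ gives a sequence of uniformly bounded chain maps
$$0\to\Omega(X)\oplus C[1]\to Z_0\to Z_1\to\dots\to Z_n\to0.\tag5$$
This sequence is uniformly exact. On forms it has the usual contraction $(h\omega)_\sigma=\sum_v\psi_v\omega_{v\sigma}$, which is uniformly bounded by (i) and (iii). On cochains it splits into one summand for each simplex $\sigma'$. Since $\sigma'\subset\St\sigma$ if and only if $\sigma\subset\St\sigma'$, that summand is the augmented cochain complex of $\St\sigma'$.

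Now let $z$ be a cocycle of $Z$. Using the exactness of the $Z_p$, solve successively $dy_0=\partial z$ and $dy_p=\partial y_{p-1}$, with $y_p\in Z_p$. Using (5), solve in the opposite order $\partial w_{n-1}=y_n$ and $\partial w_{p-1}=y_p-dw_p$, down to $p=0$. Then $w_{-1}\in Z$ and $dw_{-1}=z$. Each of these $2n+2$ steps is uniformly bounded. \qed
\enddemo

\subheading{2.6. The heat operator of the cone} Since $V$ is bounded, Duhamel's formula gives $\|e^{itD_Z}-e^{itD_0}\|_1\le|t|\,\|V\|_1$. Its iteration gives the series
$$e^{itD_Z}-e^{itD_0}=\sum_{k\ge1}F_k(t),\qquad\|F_k(t)\|_1\le\|V\|_1\|V\|^{k-1}\frac{|t|^k}{k!}.\tag6$$
Here $F_k(t)$ is $i^k$ times the integral of $e^{it_0D_0}Ve^{it_1D_0}\cdots Ve^{it_kD_0}$ over the simplex $t_0+\dots+t_k=t$, on which all $t_j$ have the sign of $t$. With $\gamma_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s}$ we have
$$e^{-s\Delta_Z}-e^{-sD_0^2}=\int_{-\infty}^\infty\gamma_s(t)\,(e^{itD_Z}-e^{itD_0})\,dt,\tag7$$
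and therefore
$$\|e^{-s\Delta_Z}-e^{-sD_0^2}\|_1\le2\sqrt s\,\|V\|_1.\tag8$$
These formulae remain valid if $W$ is replaced by any other bounded chain map from $C$ to smooth forms.

\heading{\bf \S 3. The relative torsion}\endheading

We now define the torsion of $Z$ and express it in a second way. The first expression turns out to be independent of the metric, and the second of the triangulation.

\subheading{3.1} Let $\Pi$ be the spectral projection of $\Delta$ for the interval $[0,1]$. It splits the de Rham complex into $\lo=\im\Pi$ and $\hi=\ker\Pi$. By (A1) and (A3), $\lo$ is a finite complex of smooth forms on which all $C^k$ norms are bounded. So $I:\lo\to C$ is a bounded chain map. The operator $G=d^*\Delta^{-1}(1-\Pi)$ is bounded on every Sobolev space, and
$$dG+Gd=1-\Pi.\tag9$$

Let $Y$ be $Z$, or $\hi$, or an acyclic finite complex. The function $\theta_Y(s)=\Str(Qe^{-s\Delta_Y})$ decays exponentially at infinity. By (A3) and (8), near $s=0$ it is a linear combination of $1$ and negative half-integral powers of $s$, up to $O(\sqrt s)$. Hence
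$$\zeta_Y(z)=\frac1{\Gamma(z)}\int_0^\infty s^{z-1}\theta_Y(s)\,ds$$
continues holomorphically to $z=0$, and we put $T(Y)=\frac12\zeta_Y'(0)$. This is additive for orthogonal sums, and it agrees with (1) for finite complexes. The number
$$\RR(X,\E)=T(Z)$$
will be called the {\it relative torsion}. No determinant class condition is needed to define it.

\proclaim{3.2. Proposition} The map $I:\lo\to C$ is a homotopy equivalence, and
$$\RR(X,\E)=T(\hi)-T(I).\tag10$$
The number $\RR(X,\E)$ does not depend on $g$, $K$ or $\psi$.
\endproclaim
\demo{Proof} We deform the differential of $Z$ to $d_u=S_ud_ZS_u^{-1}$, $0\le u\le1$, in two ways.
\roster
\item"(i)" Let $g_u$ be a smooth path of metrics with $g_0=g$. Let $a_u$ be the positive automorphism of $\Lambda T^*X$ which carries the $L^2$ product of $g_u$ to that of $g$, and put $S_u=a_u\oplus1$. Then $(Z,d_u)$ is unitarily isomorphic to the cone of $W$ for the metric $g_u$.
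\item"(ii)" Put $S_u(\omega,x)=(\omega+uGWx,x)$. By (9), $(Z,d_u)$ is the cone of $W-u(1-\Pi)W$.
\endroster
In both cases the Laplacians $\Delta_u$ form a smooth family with a common domain. They have a common positive lower bound, because $S_u$ and $S_u^{-1}$ are bounded, and (8) holds uniformly in $u$. We claim that the torsion is constant in $u$.

Put $J=\dot S_uS_u^{-1}$ and $e=e^{-s\Delta_u}$, and write $d$ for $d_u$. Then $\dot d=Jd-dJ$, and $\dot\Delta_u$ is the sum of $\dot dd^*+d^*\dot d$ and its adjoint. The operator $e$ commutes with $Q$, $d$ and $d^*$, and $Qd^*=d^*(Q-1)$. The cyclicity of the trace therefore gives
$$\Str\bigl(Q(\dot dd^*+d^*\dot d)e\bigr)=\Str(\dot dd^*e)=\Str(J\Delta_ue).$$
By Duhamel's formula, $\partial_u\theta_u=-s\Str(Q\dot\Delta_ue)$. Integrating in $u$, we obtain
$$\theta_1(s)-\theta_0(s)=2s\phi'(s),\qquad\phi(s)=\int_0^1\operatorname{Re}\Str(Je^{-s\Delta_u})\,du.$$
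By (8), replacing $\Delta_u$ by the corresponding $D_0^2$ changes $\phi$ by $O(\sqrt s)$. After this replacement, the trace in case (i) has the expansion (A3), with no constant term. In case (ii) it vanishes, because $J=GW$ is off-diagonal. So the Mellin transform $\hat\phi(z)$ is holomorphic at $z=0$, and
$$\zeta_1(z)-\zeta_0(z)=-2z\hat\phi(z)/\Gamma(z)=O(z^2).$$
This proves the claim.

Deformation (i) shows that $\RR$ does not depend on $g$. Deformation (ii) ends at the orthogonal sum of $\hi$ and the cone of $\Pi W:C\to\lo$. So $\Pi W$ is a homotopy equivalence, and $\RR=T(\hi)+T(\Pi W)$. By (3) and (9),
$$I\Pi W=1-\delta(IGW)-(IGW)\delta.$$
Thus $I$ is a homotopy inverse of $\Pi W$, and (10) follows from 1.5(a) and (b).

The right side of (10) does not involve $\psi$, and $K$ enters it only through $T(I)$. By 1.7 and 1.5(b), $T(I)$ is unchanged by subdivision. It is also unchanged by a small perturbation of the map $|K|\to X$. Indeed, the geodesic homotopy between the two maps is smooth on each prism $\sigma\times[0,1]$. Parallel transport along it identifies the two cochain complexes unitarily, and integration over the prisms is a bounded homotopy between the two maps $I$. By (T3), $T(I)$ does not depend on $K$. \qed
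\enddemo

\heading{\bf \S 4. The doubling formula}\endheading

This section contains the only asymptotic estimate of the paper. Bundles are omitted from the notation. For a compact manifold $A$ with a bundle, $2A$ denotes its double along the boundary, with the doubled bundle.

\proclaim{4.1. Proposition} Let a closed manifold $X$ of odd dimension $n$, with a bundle, be the union of two compact $n$-manifolds $A$ and $B$ along their common boundary $Y$. Then
$$2\RR(X)=\RR(2A)+\RR(2B).\tag11$$
\endproclaim
\demo{Proof} For $P,P'\in\{A,B\}$ put
$$X_{PP'}=P\cup(Y\times[-1,1])\cup P'.$$
For a quantity $f$ attached to these four manifolds, write
$$\langle f\rangle=f_{AB}+f_{BA}-f_{AA}-f_{BB}.$$
We have to show that $\langle\RR\rangle=0$. Note that $\langle f\rangle=0$ whenever $f_{PP'}$ is the sum of a term depending only on $P$ and a term depending only on $P'$.

{\it Step 1: the choice of data.} Fix a metric on $Y$, the product metric on the cylinder, and metrics on $A$ and $B$ which continue it smoothly. Call the resulting metrics $g$. Triangulate $Y$, and use (T1) to extend this triangulation to $A$, to $B$, and from both ends to the cylinder. Pass to the barycentric subdivision, in which the vertices of every simplex have a canonical order.

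Now identify each ordered $q$-simplex with $\{0\le x_1\le\dots\le x_q\le N\}$ and cut it by the hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$. This is the edgewise subdivision \cite{EG}. It is compatible with faces, and it divides the simplex into $N^q$ simplices congruent to $\{0\le x_1\le\dots\le x_q\le1\}$. We use this triangulation together with the metric $N^2g$. Conditions 2.4(i) and (ii) then hold uniformly in $N$.

The barycentric coordinates $\lambda_v$ are uniformly Lipschitz. By smoothing a cutoff function of $\lambda_v$ we get a smooth $\varphi_v\ge0$ with uniformly bounded gradient, compactly supported in $U_v$ and equal to 1 where $\lambda_v\ge1/(n+1)$. We use the same $\varphi_v$ for a vertex whose star is shared by several of the four manifolds. Since $\sum_w\varphi_w\ge1$, we may put $\psi_v=\varphi_v/\sum_w\varphi_w$.

These data are $L$-regular with $L$ independent of $N$, and $\dim C=O(N^n)$. Below, $N$ is large, $c$ and $r$ are the constants of 2.5, and $\kappa$ denotes various constants independent of $N$, $s$ and $t$. Put
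$$\Theta(s)=\langle\Str(Qe^{-s\Delta_Z})\rangle.$$

{\it Step 2: long times.} The form Laplacian of $N^2g$ is $N^{-2}$ times that of $g$, up to unitary equivalence. So (A3), (8) and 2.5(a) give $\Tr e^{-\Delta_Z}\le\kappa N^n$. By 2.5(b),
$$|\Theta(s)|\le\kappa N^ne^{-cs}\qquad(s\ge1).\tag12$$

{\it Step 3: short times.} By (6) and (7),
$$\Theta(s)=\langle\Str(Qe^{-sD_0^2})\rangle+\int_{-\infty}^\infty\gamma_s(t)\sum_{k\ge1}\langle\Str(QF_k(t))\rangle\,dt.\tag13$$
In the first term the cochains contribute a count of simplices, which cancels. The forms contribute the corresponding combination of heat traces for $g$, at time $s/N^2$. All the coefficients in (A3) cancel, because they are local. So the first term is at most $\kappa s/N^2$ in absolute value for $s\le N^2$.

For the second term, we claim that
$$\langle\Str(QF_k(t))\rangle=0\qquad\text{if}\quad|t|+kr<N/4.\tag14$$
Let $\chi$ be the projection onto the elements of $Z$ supported in $P\cup(Y\times[-1,0])$. The cylinder now has length $2N$, so none of the data within distance $N/2$ of this set depend on $P'$. Apply the factors of $e^{it_0D_0}V\cdots Ve^{it_kD_0}$ one after another to an element of $\im\chi$. By (A2) and 2.5(a), the support moves by less than $N/4$ in total. Hence $\chi F_k(t)\chi$ does not depend on $P'$. In the same way $(1-\chi)F_k(t)(1-\chi)$ does not depend on $P$. The trace in (14) is the sum of the traces of these two blocks, and the claim follows.

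For every term which is not covered by (14) we have $1\le e^{|t|+kr-N/4}$. So (6) and 2.5(a) give, for all $t$,
$$\sum_{k\ge1}|\langle\Str(QF_k(t))\rangle|\le\kappa N^ne^{|t|-N/4}\sum_{k\ge1}\frac{(\kappa e^r|t|)^k}{k!}\le\kappa N^ne^{-N/4}|t|e^{\kappa|t|}.$$
Integrating against $\gamma_s$, we obtain
$$|\Theta(s)|\le\kappa s/N^2+\kappa N^ne^{-N/4}\sqrt s\,e^{\kappa s}\qquad(0<s\le N^2).\tag15$$

{\it Step 4: the limit.} By (15), $\Theta(s)=O(\sqrt s)$ as $s\to0$, so no analytic continuation is needed:
$$\langle\RR\rangle=\frac12\int_0^\infty\Theta(s)\,\frac{ds}s.$$
Use (15) for $s\le\sqrt N$ and (12) for $s\ge\sqrt N$. This gives
$$|\langle\RR\rangle|\le\kappa\bigl(N^{-3/2}+N^{n+1}e^{-N/4+\kappa\sqrt N}+N^ne^{-c\sqrt N}\bigr).$$
The right side tends to zero. By 3.2, the left side does not depend on $N$. \qed
\enddemo

\heading{\bf \S 5. Equality of the analytic and the combinatorial torsion}\endheading

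It remains to see that an invariant satisfying (11) is zero, and to translate this into the language of determinant lines.

\proclaim{5.1. Proposition} $\RR(X,\E)=0$ for every closed odd-dimensional manifold $X$ and every bundle $\E$.
\endproclaim
\demo{Proof} Let $p_k$ be the relative torsion of $S^k\times S^{n-k}$ with the trivial bundle, and put $p_{-1}=p_{n+1}=0$. For $0\le k\le n+1$, the sphere $S^n$ is the union of
$$B_-=S^{k-1}\times D^{n+1-k}\qquad\text{and}\qquad B_+=D^k\times S^{n-k},$$
where $S^{-1}$ is empty. With trivial bundles, $\RR(2B_-)=p_{k-1}$ and $\RR(2B_+)=p_k$. By (11), the sum $p_{k-1}+p_k$ equals $2\RR(S^n)$ for every $k$. Therefore $p_k=2\RR(S^n)$ for even $k$, and $p_k=0$ for odd $k$. But $p_0=p_n$, and $n$ is odd. So all $p_k$ vanish.

Pull $\E$ back to $X\times[0,1]$. On this manifold choose a Morse function with distinct critical values, whose maximal level is regular and equal to the boundary. The levels just below and just above a critical point of index $k$ have the form $A\cup B_-$ and $A\cup B_+$, cf. \cite{Mi2}, \S 3. The two copies of $A$, with their bundles, are identified by the gradient flow and parallel transport. The pieces $B_\pm$ lie in a ball around the critical point, so the bundle is trivial on them. By (11), both levels have relative torsion $\frac12\RR(2A)$.

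Thus all regular levels have the same relative torsion. The lowest ones are empty, and the highest one consists of two copies of $X$. Hence $2\RR(X,\E)=0$. \qed
\enddemo

\subheading{5.2. The two volume forms} We recall the definitions of \cite{CFM}. A Hilbertian module is a Hilbert module whose scalar product has been forgotten. A flat Hilbertian bundle with a flat Hermitian metric is therefore a bundle in the sense of 1.6.

The determinant line of a finitely generated module is spanned by its admissible scalar products, subject to the relations $\langle a\,\cdot,\cdot\rangle=(\Det a)^{-1/2}\langle\cdot,\cdot\rangle$. For a graded module one takes the alternating tensor product. So each Hilbert module has a preferred generator of its line. An injective morphism $f$ with dense image and $\Det f>0$ induces a map $f_*$ of the lines, which sends one generator to $\Det f$ times the other.

Let $\alpha\in\det H^*(X,M)$ and $\beta\in\det H^*(X,\E)$ be the generators given by the harmonic cochains and by the harmonic forms. Here $H^*(X,M)=HC$ and $H^*(X,\E)=H\lo$ are the combinatorial and the analytic reduced $L^2$ cohomology. The de Rham isomorphism satisfies
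$$I_*\beta=e^{[HI]}\alpha.\tag16$$

The bundle $\E$ is of {\it determinant class} if $\lo$ is. By 3.2 and 1.5(c), it is equivalent to require this of $C$. The {\it combinatorial torsion} $\rho_X$ is the image of the generator of $\det C$ in $\det HC$. The map between these lines is formed from the decompositions $C^q=\overline{\im\delta}\oplus H^qC\oplus(\ker\delta)^\perp$ and the maps $(\delta_q^+)_*$. Hence, by (1),
$$\rho_X=e^{T(C)}\alpha.\tag17$$

The {\it analytic torsion} is $\rho_\E(g,h)=e^{\zeta'/2}\beta$. Here $\zeta'$ is the limit, as $\lambda\downarrow0$, of the derivative at $z=0$ of $\Str(Q(\Delta^++\lambda)^{-z})$. Split this trace by $\Pi$. The contribution of $\lo$ tends to $2T(\lo)$, by monotone convergence in each degree. The contribution of $\hi$ is continuous at $\lambda=0$, by the properties of its heat trace noted in 3.1, and its value there is $2T(\hi)$. So
$$\rho_\E(g,h)=e^{T(\lo)+T(\hi)}\beta.\tag18$$

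\proclaim{5.3. Theorem} Let $(X,g)$ be a closed Riemannian manifold of odd dimension with a smooth triangulation. Let $\E\to X$ be a flat Hilbertian $\A$-bundle of determinant class, with finitely generated fiber $M$ and a flat Hermitian metric $h$. Then the isomorphism $I_*:\det H^*(X,\E)\to\det H^*(X,M)$ satisfies
$$I_*(\rho_\E(g,h))=\rho_X.$$
\endproclaim
\demo{Proof} By (10), Proposition 5.1 and Lemma 1.5(c),
$$T(\hi)=T(I)=T(C)-T(\lo)-[HI].$$
Substituting this in (18) and using (16) and (17), we obtain $I_*(\rho_\E(g,h))=e^{T(C)}\alpha=\rho_X$. \qed
\enddemo

\subheading{5.4. Remarks}

1. For $\A={\Bbb C}$, Theorem 5.3 is the Cheeger--M\"uller theorem for unitary representations in odd dimensions.

2. The determinant class condition enters only in 5.2 and 5.3. This matters for the proof, because the doubles and the levels used in 5.1 need not satisfy it. The vanishing of the relative torsion without this condition was first proved in \cite{BFK}; see \cite{BCFM} for its formulation in terms of determinant lines.

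3. The parity of $n$ is used in two ways: the expansion (A3) has no constant term, and the indices in the identity $p_0=p_n$ have opposite parity.

\Refs
\widestnumber\key{BFKM}
\ref\key B \by M. Braverman \paper New proof of the Cheeger--M\"uller theorem \jour Ann. Global Anal. Geom. \vol 23 \yr 2003 \pages 77--92 \endref
\ref\key BCFM \by M. Braverman, A. Carey, M. Farber, V. Mathai \paper $L^2$ torsion without the determinant class condition and extended $L^2$ cohomology \jour Commun. Contemp. Math. \vol 7 \yr 2005 \pages 421--462 \endref
\ref\key BFK \by D. Burghelea, L. Friedlander, T. Kappeler \paper Relative torsion \jour Commun. Contemp. Math. \vol 3 \yr 2001 \pages 15--85 \endref
\ref\key BFKM \by D. Burghelea, L. Friedlander, T. Kappeler, P. McDonald \paper Analytic and Reidemeister torsion for representations in finite type Hilbert modules \jour Geom. Funct. Anal. \vol 6 \yr 1996 \pages 751--859 \endref
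\ref\key BZ \by J.-M. Bismut, W. Zhang \paper An extension of a theorem by Cheeger and M\"uller \jour Ast\'erisque \vol 205 \yr 1992 \endref
\ref\key C \by J. Cheeger \paper Analytic torsion and the heat equation \jour Ann. of Math. \vol 109 \yr 1979 \pages 259--322 \endref
\ref\key CFM \by A. Carey, M. Farber, V. Mathai \paper Determinant lines, von Neumann algebras and $L^2$ torsion \jour J. Reine Angew. Math. \vol 484 \yr 1997 \pages 153--181 \endref
\ref\key CGT \by J. Cheeger, M. Gromov, M. Taylor \paper Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds \jour J. Differential Geom. \vol 17 \yr 1982 \pages 15--53 \endref
\ref\key CMM \by A. Carey, V. Mathai, A. Mishchenko \paper On analytic torsion over $C^*$-algebras \jour Banach Center Publ. \vol 49 \yr 1999 \pages 43--67 \endref
\ref\key DP \by J. Dodziuk, V. K. Patodi \paper Riemannian structures and triangulations of manifolds \jour J. Indian Math. Soc. \vol 40 \yr 1976 \pages 1--52 \endref
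\ref\key EG \by H. Edelsbrunner, D. Grayson \paper Edgewise subdivision of a simplex \jour Discrete Comput. Geom. \vol 24 \yr 2000 \pages 707--719 \endref
\ref\key FK \by B. Fuglede, R. Kadison \paper Determinant theory in finite factors \jour Ann. of Math. \vol 55 \yr 1952 \pages 520--530 \endref
\ref\key G \by P. Gilkey \book Invariance theory, the heat equation, and the Atiyah--Singer index theorem \publ Publish or Perish \yr 1984 \endref
\ref\key IL \by T. Iwaniec, A. Lutoborski \paper Integral estimates for null Lagrangians \jour Arch. Rational Mech. Anal. \vol 125 \yr 1993 \pages 25--79 \endref
\ref\key KKNO \by U. Karras, M. Kreck, W. Neumann, E. Ossa \book Cutting and pasting of manifolds; SK-groups \publ Publish or Perish \yr 1973 \endref
\ref\key Lo \by J. Lott \paper The Ray--Singer torsion \finalinfo arXiv:2309.05688 \endref
\ref\key Lu \by W. L\"uck \book $L^2$-invariants: theory and applications to geometry and $K$-theory \publ Springer \yr 2002 \endref
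\ref\key Mi1 \by J. Milnor \paper Whitehead torsion \jour Bull. Amer. Math. Soc. \vol 72 \yr 1966 \pages 358--426 \endref
\ref\key Mi2 \by J. Milnor \book Lectures on the $h$-cobordism theorem \publ Princeton Univ. Press \yr 1965 \endref
\ref\key Mu \by W. M\"uller \paper Analytic torsion and $R$-torsion of Riemannian manifolds \jour Adv. Math. \vol 28 \yr 1978 \pages 233--305 \endref
\ref\key Mun \by J. Munkres \book Elementary differential topology \publ Princeton Univ. Press \yr 1966 \endref
\ref\key P \by P. Pansu \paper Cohomologie $L^p$: invariance sous quasiisom\'etries \paperinfo preprint \yr 1995 \endref
\ref\key RS \by D. B. Ray, I. M. Singer \paper $R$-torsion and the Laplacian on Riemannian manifolds \jour Adv. Math. \vol 7 \yr 1971 \pages 145--210 \endref
\ref\key We \by A. Weil \paper Sur les th\'eor\`emes de de Rham \jour Comment. Math. Helv. \vol 26 \yr 1952 \pages 119--145 \endref
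\ref\key Wh \by J. H. C. Whitehead \paper On $C^1$-complexes \jour Ann. of Math. \vol 41 \yr 1940 \pages 809--824 \endref
\ref\key Z \by W. Zhang \paper An extended Cheeger--M\"uller theorem for covering spaces \jour Topology \vol 44 \yr 2005 \pages 1093--1131 \endref
\endRefs
\enddocument
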